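# A short construction of smooth self-similar implosions for the relativistic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Shao, Wei and Zhang on smooth self-similar implosions for the relativistic Euler equations with $p=\varrho/\ell$. The proof uses no estimates of Taylor coefficients and no polynomial barriers. It also gives infinitely many implosions, in a larger range of parameters.

## 1. Introduction

Let $d\ge2$ and $\ell>1$. On Minkowski space $\mathbb R^{1+d}$ consider
$$u^\mu\partial_\mu\varrho+(p+\varrho)\partial_\mu u^\mu=0,\qquad \partial_\mu T^{\mu\nu}=0,\qquad u_\mu u^\mu=-1,\tag{1}$$
where $T^{\mu\nu}=(p+\varrho)u^\mu u^\nu+pg^{\mu\nu}$ and $p=\varrho/\ell$.

An *implosion with exponent $\beta$* is a solution on $[0,T_*]\times\mathbb R^d$, smooth away from $(T_*,0)$, of the form
$$\varrho=\frac{\hat\varrho(Z)}{(T_*-t)^\beta},\qquad u^0=\hat u^0(Z),\qquad u^i=\hat u(Z)\frac{x^i}{|\mathbf x|},\qquad Z=\frac{|\mathbf x|}{T_*-t},$$
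such that $|\mathbf x|^\beta\varrho\to\varrho_*>0$, $\hat u^0\to u^0_*\ne0$ and $\hat u\to u_*$ as $Z\to\infty$, all three limits being finite.

**Known results.** Shao, Wei and Zhang [1] constructed an implosion with some $\beta\in(0,d-1)$ in the following cases:

- $d\in\{2,3\}$ and any $\ell>1$;
- $d\ge4$ and $1<\ell<\ell_*(d-1)$, for certain thresholds $\ell_*(d-1)\in(1,2)$.

Their proof analyses the Taylor coefficients at the sonic point up to order four and uses polynomial barriers of degree up to five. It needs a separate construction for $d=3$ and large $\ell$, and two appendices of inequalities. Buckmaster and Chen [2] obtained infinitely many implosions for $(d,\ell)=(4,5/3)$ with computer assistance. The recent paper [4] revisits the construction of [1] to obtain uniform bounds as $\ell\downarrow1$. I know of no other proof of the theorem of [1].

**Theorem.** *Let $d\ge2$ and $\ell>1$. If $d\ge5$ is odd, assume $\ell\le(d-1)/2$. Then there are implosions, real analytic away from $(T_*,0)$, for an infinite sequence of positive exponents*
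$$\beta_j\uparrow(d-1)\frac{\ell+1}{\ell+\sqrt\ell}<d-1.$$
*For odd $d\ge5$, the conclusion also holds for all $\ell>(d-1)/2$ outside a set with no finite accumulation point.*

Since $\ell_*(d-1)<2\le(d-1)/2$ for $d\ge5$, this contains the main theorem of [1]. I do not know whether the exceptional set in the last sentence is empty.

**The method.** The sonic point is a node of a planar vector field. As in [1, 2, 5], we shoot between consecutive integer values of the ratio of its eigenvalues. The difficulty in those papers lies in determining the signs of resonant Taylor coefficients and in continuing the solution beyond the node.

Here both tasks are reduced to one statement: *the separatrix of a certain saddle is not analytic at the node* (Section 4). We then show that this holds for all exponents near the limiting one, unless it fails for every exponent (Section 5). So it suffices to test one convenient exponent (Section 6). This reduction and the test are the new ingredients.

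The link between such a separatrix and the resonances of the node is familiar in the theory of saddle-node bifurcations [6, 7]. See also the "flapping" of the analytic invariant curve in [8]. The use of complex time in Section 5 comes from that theory.

No result of [1] is used in the proof. Besides textbook analysis, we need only the analytic unstable manifold theorem: for an analytic family of planar vector fields, the unstable manifold of a hyperbolic saddle is an analytic curve that depends analytically on the parameters.

## 2. The profile equation

Put
$$k=d-1,\qquad c=\ell^{-1/2},\qquad m=\frac{\beta\ell}{\ell+1},\qquad n=k-m,\qquad m_*=\frac{k}{1+c}.$$
The limiting exponent in the Theorem corresponds to $m=m_*$. Following [1], consider
$$\Delta\,v'=(1-v^2)\Big[m(1-v^2)-kv\Big(\frac1Z-v\Big)\Big],\qquad \Delta=(1-Zv)^2-\ell(Z-v)^2.\tag{2}$$
A *profile* is an analytic solution $v:[0,\infty]\to(-1,1)$ that is odd near $Z=0$. At infinity, "analytic" refers to the variable $1/Z$.

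**Lemma 1.** *A profile with $m>0$ yields an implosion with exponent $\beta$, analytic away from $(T_*,0)$.*

*Proof.* Write $\varrho=H^{\ell+1}$. The first equation of (1) is $\partial_\mu(H^\ell u^\mu)=0$. When it holds,
$$\partial_\mu T^\mu{}_\nu=\tfrac{\ell+1}{\ell}H^\ell u^\mu\big[\partial_\mu(Hu_\nu)-\partial_\nu(Hu_\mu)\big].$$
So it suffices that $H^\ell u^\mu$ be divergence free and $Hu_\mu dx^\mu$ be closed. Set
$$v=\tanh\theta,\qquad \hat u^0=\cosh\theta,\qquad \hat u=-\sinh\theta,\qquad H^\ell=(T_*-t)^{-m}e^{G(Z)}.$$
The two conditions become
$$(Z-v)G'=(1-Zv)\theta'+\frac{kv}{Z}-m,\qquad (1-Zv)G'=\ell(Z-v)\theta'+mv.$$
Their compatibility condition is (2). The two coefficients of $G'$ never vanish together, because $|v|<1$. Hence these equations define an analytic function $G'$.

By the second equation, $G$ is even near $0$, so the solution is analytic at $\mathbf x=0$. By the first, $G'=-m/Z+O(Z^{-2})$ is analytic in $1/Z$, and therefore so is $G+m\log Z$. Thus $\theta$ and $\log(|\mathbf x|^\beta\varrho)$ are analytic functions of $1/Z=(T_*-t)/|\mathbf x|$ near $0$. This gives the asymptotics, and analyticity at $t=T_*$ for $\mathbf x\ne0$. ∎

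## 3. The phase portrait

Let $0\le m<m_*$. For $|Z|,|v|<1$, use the relative velocity $w\in(-1,1)$ as a coordinate:
$$w=\frac{Z-v}{1-Zv},\qquad Z=\frac{v+w}{1+vw},\qquad 1-Zv=\frac{1-v^2}{1+vw}.$$
Put $D=mw-nv$, and let $X$ be the vector field
$$\dot v=D(1-v^2),\qquad \dot w=(v+w)(1-\ell w^2)-D(1-w^2).\tag{3}$$
Along its orbits,
$$\dot Z=\frac{(1-v^2)(v+w)(1-\ell w^2)}{(1+vw)^2}.\tag{4}$$
We have $\Delta=(1-Zv)^2(1-\ell w^2)$, and the right side of (2) equals $(1-v^2)^2D/(v+w)$. So (2) reads $\dot Z\,v'=\dot v$: its solutions are the graphs tangent to $X$.

We use three equilibria of $X$.

**The centre $O=(0,0)$.** This is a saddle with eigenvalues $1$ and $-k$, and unstable direction $(m,1+n)$. Since $X$ is odd, its unstable manifold is locally the graph of an odd analytic function $v(Z)$. Let $\mathcal C$ be the branch with $Z>0$.

**The saddle $Q$.** On the invariant line $v=1$,
$$\dot w=(1+w)q(w),\qquad q(w)=1-\ell w^2+(n-mw)(1-w).$$
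The polynomial $q$ has degree at most two and $q(c)>0>q(1)$. So it has exactly one zero $w_Q$ in $(c,1)$, and $q'(w_Q)<0$. The equation $q(w_Q)=0$ forces $D<0$ at $Q=(1,w_Q)$, so the other eigenvalue $-2D$ is positive. Thus $Q$ is a saddle whose unstable manifold is transverse to $v=1$. Let $\mathcal S$ be its branch in $v<1$.

**The sonic point $P=(v_1,c)$.** Here $v_1=mc/n\in[0,1)$, and we write $Z_1=Z(P)$. With $a=1-v_1^2$ and $b=1-c^2$, the Jacobian is
$$J=\begin{pmatrix}-na&ma\\ nb&-mb-2k/n\end{pmatrix},\qquad \det J=2ka,\qquad -\operatorname{tr}J=k+2+\Big(2-\frac k\ell\Big)\frac mn.\tag{5}$$
The diagonal entries are negative and the other entries are nonnegative. So the eigenvalues are real and negative. Write them as $-\lambda$ (*slow*) and $-R\lambda$ (*fast*), with $R\ge1$.

For $m=0$ the eigenvalues are $-k$ and $-2$. For $m>0$ the off-diagonal entries are positive, so $R>1$, the slow eigenvector has positive entries, and the fast eigenvector has entries of opposite signs.

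Finally, $R/(1+R)^2=\det J/(\operatorname{tr}J)^2$ has a simple zero at $m_*$. Hence $R$ is strictly increasing near $m_*$, and $R\to\infty$ as $m\uparrow m_*$.

**Lemma 2.** *The orbit $\mathcal S$ tends to $P$ within $\{v>v_1,\ w>c\}$, and is the graph of a solution $v_S(Z)$ on $(Z_1,1)$. If $m>0$, then $\mathcal C$ tends to $P$ within $\{v<v_1,\ w<c\}$, and is the graph of a solution $v_C(Z)$ on $(0,Z_1)$.*

*Proof.* The orbits $\mathcal S$ and $\mathcal C$ start in
$$\Omega_+=\{v<1,\ c<w<1,\ D<0\}\quad\text{and}\quad\Omega_-=\{v>0,\ w<c,\ D>0\},$$
respectively. These sets lie in the stated quadrants. They are forward invariant, because $v=1$ is invariant and:

- on $v=0$, $\dot v=mw$;
- on $w=c$, $\dot w=-bD$;
- on $w=1$, $\dot w=(1+v)(1-\ell)$;
- on $D=0$, $\dot D=m(v+w)(1-\ell w^2)$, and this line is invariant if $m=0$.

By (4), $Z$ is strictly monotone along each orbit, and its limit lies in $(0,1)$. On the $\omega$-limit set $Z$ is constant, so $w=c$ by (4). Invariance then gives $D=0$. Thus the $\omega$-limit set is $\{P\}$. ∎

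**Lemma 3.** *Let $Z_0\in(Z_1,1)$. A solution of (2) with $-1<v(Z_0)<v_S(Z_0)$ extends analytically to $[Z_0,\infty]$, with $|v|<1$.*

*Proof.* The constants $\pm1$ solve (2). Where $Z_0\le Z<1$ and $-1\le v\le v_S$, we have $w>c$ and hence $\Delta<0$. So the solution exists on $[Z_0,1)$ and satisfies $-1<v<v_S$ there.

Suppose that $v\to1$ as $Z\uparrow1$. Then its graph is a backward orbit of $X$ in $c<w<1$ that approaches the invariant line $v=1$. Its $\alpha$-limit set is a nonempty compact invariant subset of $\{1\}\times[c,1]$, and so equals $\{Q\}$. The orbit is then $\mathcal S$, a contradiction.

For $Z\ge1$, $|v|\le1$ and $(Z,v)\ne(1,1)$,
$$-\Delta=(\ell-1)(Z-v)^2+(Z^2-1)(1-v^2)>0.$$
So the solution passes $Z=1$ and continues for all $Z$, with $|v|<1$. In the variable $W=1/Z$, equation (2) becomes
$$\big[\ell(1-Wv)^2-(W-v)^2\big]\frac{dv}{dW}=(1-v^2)\big[m(1-v^2)-kv(W-v)\big].$$
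This is regular at $W=0$ for $|v|\le1$. Hence the solution is analytic at infinity, and $|v(\infty)|<1$ by uniqueness. ∎

It remains to choose $m$ so that $v_C$ continues analytically through $Z_1$ and comes out below $v_S$.

## 4. Shooting

We use the Poincaré–Dulac normal form with parameters [9], and include its proof for completeness.

**Lemma 4.** *Suppose $R(m_0)>1$, and let $N=\lceil R(m_0)\rceil$. For $m$ near $m_0$ there are local coordinates $(x,y)$ centred at $P$ in which $X$ is*
$$\dot x=-\lambda x,\qquad \dot y=-\lambda(Ry+Ex^N).\tag{6}$$
*The coordinates are analytic jointly in the point and the parameters $(m,\ell)$, and $E$ is analytic in $(m,\ell)$.*

*Proof.* Let $\xi,\eta$ be the slow and fast linear coordinates at $P$. Modulo terms of higher degree, the operators $X+\lambda$ and $X+R\lambda$ multiply $\xi^i\eta^j$ by $\lambda(1-i-Rj)$ and $\lambda(R-i-Rj)$. For $i+j\ge2$ these factors are nonzero at $m_0$, except possibly the second one for $\xi^N$.

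So we can solve $(X+\lambda)x=0$, and then $(X+R\lambda)y=-\lambda Ex^N$, degree by degree, starting from $\xi$ and $\eta$. In each case we stop when the error $g$ vanishes to order $N+1$. We remove this error by adding
$$\int_0^\infty e^{\Lambda t}\,g\circ\phi_t\,dt,$$
where $\phi_t$ is the flow of $X$ and $\Lambda$ is $\lambda$ or $R\lambda$, respectively. Since $\Lambda<(N+1)\lambda$, the integral converges uniformly for nearby complex points and parameters. ∎

We shrink each parameter neighbourhood so that $R$ takes no integer value in it other than possibly $N$. Put
$$I=(R-N)y+Ex^N.$$
Then $\dot I=-R\lambda I$, so the sign of $I$ is constant on each orbit. The orbits with $x\ne0$ are
$$y=\frac{E\,x^N}{N-R}+C|x|^R\quad(R\ne N),\qquad y=x^N\big(C+E\log|x|\big)\quad(R=N).$$
In both cases, **such an orbit continues analytically through $P$ if and only if $I=0$ on it.**

Let $m>0$. By Lemma 2 and the signs of the eigenvectors, neither $\mathcal C$ nor $\mathcal S$ lies on the fast curve $x=0$, and they approach $P$ along the slow direction from opposite sides. Both $dv$ and $dZ$ are nonzero in that direction.

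Call $m\in(0,m_*)$ *degenerate* if $\mathcal S$ continues analytically through $P$. Choose a point of $\mathcal S$ near $P$ that depends analytically on the parameters, and let $K$ be the value of $I$ there. Then **the degenerate parameters are locally the zeros of the analytic function $K$.**

**Proposition 5.** *If no $m$ close to $m_*$ is degenerate, then profiles exist for a sequence $m_j\uparrow m_*$.*

*Proof.* Choose the signs of the coordinates so that $x>0$ on $\mathcal S$ and $y$ increases with $v$ at fixed $Z$. Then $x<0$ on $\mathcal C$.

If $R\notin\mathbb Z$, then $\{I=0\}$ is the only analytic invariant curve through $P$ in the slow direction. It is the graph of a solution $v_A(Z)$. Let $\sigma_S$ and $\sigma_C$ be the signs of $v_S-v_A$ and $v_C-v_A$ near $Z_1$. These signs do not depend on the chart. In any chart they are the signs of $I/(R-N)$ on $\mathcal S$ and $\mathcal C$, so they are locally the signs of continuous functions of $m$.

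For large $N$, let $U_N$ be the interval of $m$ near $m_*$ on which $N<R<N+1$. By hypothesis, $\sigma_S$ is nonzero on $U_N$, and hence constant. Where $R=N$ we have $I=Ex^N$, so the hypothesis gives $E\ne0$. Therefore, for $R\ne N$ close to $N$,
$$\sigma_S=\operatorname{sgn}\frac{E}{R-N},\qquad \sigma_C=(-1)^N\sigma_S.$$

By the first formula, $\sigma_S$ has opposite signs on $U_{N-1}$ and $U_N$. By the second, applied at $N$ and $N+1$, $\sigma_C$ has opposite signs near the two ends of $U_N$. So every second interval $U_N$ contains an $m$ with $\sigma_C=0$ and $\sigma_S=1$.

For this $m$, the solution $v_C$ continues analytically through $Z_1$ as $v_A$, which lies below $v_S$. Lemma 3 extends it to a profile. ∎

## 5. A dichotomy

For an invariant graph $w(v)$, write $w=c+(v-v_1)h$. Then
$$D=-(v-v_1)(n-mh),\qquad 1-\ell w^2=-\ell(v-v_1)(c+w)h.$$
So (3) gives
$$(1-v^2)(v-v_1)\frac{dh}{dv}=f(v,h):=\frac{\ell(v+w)(c+w)h}{n-mh}-(1-w^2)-(1-v^2)h.\tag{7}$$

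**Proposition 6.** *If degenerate values accumulate at $m_*$, then every $m\in(0,m_*)$ is degenerate.*

*Proof.* Put $s=1-v$ and $\varepsilon=1-v_1$. Then $m=kv_1/(c+v_1)$ is analytic in $\varepsilon$, and $\varepsilon=0$ corresponds to $m_*$. Equation (7) becomes
$$s(s-\varepsilon)\frac{dh}{ds}=F(s,h,\varepsilon):=\frac{f}{1+v}.\tag{8}$$
The function
$$F(0,h,0)=\frac{(1+c)h}{c\,m_*(c-h)}-\frac{1-c^2}{2}$$
has a zero $h_*\in(0,c)$, at which $\kappa:=\partial_hF>0$. Choose a small $\delta>0$, and then a small $r>0$, so that $F$ is holomorphic near the closed polydisc $|h-h_*|\le\delta$, $|s|\le r$, $|\varepsilon|\le r$, and on it
$$|F-\kappa(h-h_*)|\le\kappa\delta/2.\tag{9}$$

Let $\varepsilon>0$ be small, and in particular less than $r/20$. Since $\dot v<0$ on $\mathcal S$, this orbit gives an analytic solution $h$ of (8) on $[0,\varepsilon)$. Its initial value $h(0)$ is the zero of $F(0,\cdot,\varepsilon)$ near $h_*$. Indeed, $f=(1+w)q(w)/D$ at $v=1$, and $w_Q$ is the only zero of $q$ in $(c,1)$. Degeneracy means that $h$ is also analytic at $s=\varepsilon$.

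*Step 1. If $m$ is degenerate, then $h$ extends holomorphically to the fixed disc $|s|<r/10$, with $|h-h_*|\le\delta$.*

In the complex time
$$\tau=\varepsilon^{-1}\log(1-\varepsilon/s),$$
equation (8) is $dh/d\tau=F$. The upper half-plane in $s$ becomes the strip $0<\operatorname{Im}\tau<\pi/\varepsilon$. As $s$ runs from $0$ to $\varepsilon$, $\tau$ runs leftwards along the top edge.

Let $\tau$ move with velocity $-e^{i\alpha}$, where $\alpha\in\{0,\pi/4\}$. If $|s|\le r$ and $|h-h_*|=\delta$, then by (9) the derivative of $\frac12|h-h_*|^2$ is at most
$$-\kappa\delta^2(\cos\alpha-\tfrac12)<0.$$
So $h$ can be continued, and stays in $|h-h_*|\le\delta$, as long as $|s|\le r$. Taking $\alpha=0$ gives this bound on the whole top edge.

Now let $|s_0|<r/10$, $\operatorname{Im}s_0\ge0$ and $s_0\ne0,\varepsilon$. Join the top edge to $\tau_0=\tau(s_0)$ by a segment of direction $-e^{i\pi/4}$. This segment stays in $|s|<r$. Otherwise it contains a point $\tau$ with $|s|\ge r$, and then
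$$|\tau|\le\frac2r,\qquad |\tau_0|\le(1+\sqrt2)|\tau|\le\frac5r,\qquad \frac1{|s_0|}=\frac{|1-e^{\varepsilon\tau_0}|}{\varepsilon}\le2|\tau_0|\le\frac{10}r,$$
a contradiction. Continuation along these parallel segments extends $h$, with the required bound, to the upper half-disc and to its diameter minus $\{0,\varepsilon\}$.

If $m$ is degenerate, $h$ is real analytic at both $0$ and $\varepsilon$. Since (8) is real, $h$ is then real on the whole diameter. Schwarz reflection completes Step 1.

*Step 2. Every $m$ close to $m_*$ is degenerate.*

Let $\varepsilon_j\downarrow0$ correspond to degenerate values, with solutions $h_j$. Let $\mathcal A$ be the Banach algebra of functions continuous on $|s|\le r/20$ and holomorphic inside, and let $\mathcal A^1=\{h:h'\in\mathcal A\}$. By Step 1 and Montel's theorem, a subsequence of $h_j$ converges in $\mathcal A^1$ to some $h_\infty$ with $h_\infty(0)=h_*$.

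The map
$$\Phi(h,\varepsilon)=s(s-\varepsilon)h'-F(s,h,\varepsilon)$$
is holomorphic from a neighbourhood of $(h_\infty,0)$ in $\mathcal A^1\times\mathbb C$ to $\mathcal A$. It vanishes at that point, and its derivative in $h$ there is
$$L=s^2\frac d{ds}-\partial_hF(s,h_\infty,0).$$

The first term of $L$ is Fredholm, with a one-dimensional kernel and a range of codimension two. The second term is compact by the Arzelà–Ascoli theorem. Moreover $L$ is injective, because it multiplies the lowest-order term of a power series by $-\kappa$. Hence $L$ has a bounded left inverse $M$.

By the implicit function theorem, the zeros of $M\Phi$ near $(h_\infty,0)$ form a holomorphic curve $(h^\varepsilon,\varepsilon)$. It contains $(h_j,\varepsilon_j)$ for large $j$. So the holomorphic function $\varepsilon\mapsto\Phi(h^\varepsilon,\varepsilon)$ vanishes at these $\varepsilon_j$, and therefore vanishes identically.

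Thus $h^\varepsilon$ solves (8) on $|s|<r/20$, and $h^\varepsilon(0)$ is the zero of $F(0,\cdot,\varepsilon)$ near $h_*$. For small $\varepsilon>0$, only one power series solution has this initial value, since its coefficient of $s^i$ enters the recursion with the factor $i\varepsilon+\partial_hF>0$. So $h^\varepsilon$ represents $\mathcal S$. It is analytic at $s=\varepsilon$, which proves Step 2.

The degenerate set is locally the zero set of an analytic function, and it now contains an interval. By the identity theorem it is all of $(0,m_*)$. ∎

## 6. One nondegenerate value

**Proposition 7.** *If $k\ge4$ is even, assume $\ell\le k/2$. Then some $m\in(0,m_*)$ is not degenerate.*

*Proof.* Suppose that every $m$ is degenerate. If $k\ne2$, then $R(0)>1$, so Lemma 4 also applies at $m=0$. By Lemma 2, $K$ is defined and analytic near $m=0$, and so it vanishes identically there. Note that the line $v=0$ is invariant when $m=0$.

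*Case 1: $k\le2$.* There is an $m$ with $R=2$. For $k=1$ it is $m=0$. For $k=2$ some $m>0$ works, since $R$ runs from $1$ to $\infty$.

At this $m$ we have $x\ne0$ on $\mathcal S$; when $k=1$, this is because the fast curve is the line $v=0$. Since $I=Ex^2$ vanishes on $\mathcal S$, we get $E=0$. So all the parabolas $y=Cx^2$ are invariant.

The slow eigenvector $(1,h_0)$ of $J$ satisfies $h_0>0$ and $n-mh_0=\lambda/a>0$; when $k=1$, $h_0=b$. The parabolas therefore give analytic solutions of (7) with $h(v_1)=h_0$ and with different values of $h'(v_1)$. But differentiating (7) at $v_1$ gives
$$(a-\partial_hf)\,h'(v_1)=\partial_vf.$$
Here $\partial_vf>0$, since the first two terms of $f$ have positive $v$-derivative and the third has nonnegative $v$-derivative. So at most one value of $h'(v_1)$ is possible, a contradiction.

*Case 2: $k\ge3$ odd.* At $m=0$ we have $R=k/2\notin\mathbb Z$. The line $v=0$ is an analytic invariant curve in the slow direction, so it is the curve $I=0$. It does not contain $\mathcal S$. Hence $K(0)\ne0$, a contradiction.

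*Case 3: $k=2N\ge4$.* At $m=0$ we have $R=N$. The line $v=0$ is again analytic and invariant, so $E(0)=0$ and this line has the form $y=Cx^N$. Replacing $y$ by $y-Cx^N$ preserves the form (6), so we may assume that the line is $y=0$. Choose signs so that $x,y>0$ on $\mathcal S$ for $m=0$. At the chosen point of $\mathcal S$,
$$K'(0)=R'(0)\,y+E'(0)\,x^N.$$

By (5), $\det J=2k+O(m^2)$, while $|\operatorname{tr}J|$ has derivative $2/k-1/\ell\le0$ at $m=0$. Hence $R'(0)\le0$. It remains to show that $E'(0)<0$.

Take the orbit through a fixed point near $P$ with $v=0$ and $w>c$. Write it both as $v(Z;m)$ and as $y(x;m)$. Both functions vanish at $m=0$. Let $\psi$ and $\chi$ be their $m$-derivatives there. By the chain rule, $\psi=A\chi+B$, where $A=\partial v/\partial y>0$ and $B$ are analytic at $P$.

Linearising (6) gives $x\chi'=N\chi+E'(0)x^N$. So the logarithmic part of $\chi$ is $E'(0)\,x^N\log x$.

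Linearising (2) gives $(1-\ell Z^2)\psi'=1-k\psi/Z$. On the line $v=0$, the variable $\zeta=1-c^2/Z^2$ is a positive analytic multiple of $x$. In this variable,
$$\zeta\frac{d\psi}{d\zeta}=N\psi-\frac c2(1-\zeta)^{-1/2}.$$
All Taylor coefficients of $(1-\zeta)^{-1/2}$ are positive. So the logarithmic part of $\psi$ is a negative multiple of $\zeta^N\log\zeta$.

Comparing the two gives $E'(0)<0$. Hence $K'(0)<0$, a contradiction. ∎

**Proof of the Theorem.** By Propositions 6 and 7, no $m$ close to $m_*$ is degenerate. Proposition 5 gives profiles with $m_j\uparrow m_*$, and Lemma 1 turns them into implosions.

For the last assertion, fix an even $k\ge4$. The argument fails only for those $\ell$ for which every $m$ is degenerate. Suppose that these accumulate at some $\ell_0\ge k/2$. Near any point $(m_0,\ell_0)$, the analytic function $K(m,\ell)$ then vanishes identically. The parameter domain $\{\ell>1,\ 0<m<m_*(\ell)\}$ is connected, so all its points are degenerate by the identity theorem. This contradicts Proposition 7. ∎

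**Remark.** Let $d\ge4$, let $p\ge3$ now denote an odd integer, and put $\ell=1+4/(p-1)$. By [3, Theorem 1.1], as restated in [2, Theorem 1.2], a profile with $\ell<m<m_*$ implies finite-time blow-up from smooth compactly supported data for the complex-valued equation $\Box U=|U|^{p-1}U$. Our construction supplies such a profile whenever $\ell+\sqrt\ell<d-1$. This covers $d=4$, $p\ge7$; $d=5$, $p\ge5$; and $d\ge6$, $p\ge3$.
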